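\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\tm}{\widetilde\mu}

\begin{document}

\title[Multi-component interacting Brownian motions]{Global Scaling Limit of Multi-component Interacting Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study locally interacting Brownian motions on the circle with any number of particle types, each with its own diffusivity. From arbitrary initial configurations, with no entropy bound, every limit of the empirical densities is a smooth solution of a cross-diffusion system at all positive times. The hydrodynamic limit holds on every time interval for all continuous initial profiles, for an explicit class of discontinuous ones, and for generic integrable ones. It fails when the initial measures of two types share an atom.
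\end{abstract}

\maketitle

\section{Introduction}

Locally interacting Brownian motions (LIBM) reflect each other when they meet, and exchange positions at a rate proportional to their collision local time. The model with identical particles was studied by Grigorescu \cite{G1,G2} and Seo \cite{S1}. In \cite{S2}, Seo considered two types with different diffusivities. Assuming that the initial entropy is $O(N)$, he showed that limits of the empirical densities are weak solutions of a system equivalent to the ternary Maxwell--Stefan equation. He deduced the hydrodynamic limit for short times when the initial profile is in $W^{1,p}$, $p>2$, and for all times when it is close to a constant in $H^2$.

Much more is now known about the equation. Bothe constructed global strong solutions of the ternary Neumann problem for nonnegative data in $W^{2-2/p,p}$, $p>d+2$, in dimension $d$ \cite{B2}. He also treated certain systems with more components, for uniformly positive strong data \cite{B1,B3}. Weak--strong uniqueness is proved in \cite{HJT,GHJ}, and partial regularity of weak solutions in \cite{BRZ}. These works open the way to a global form of Seo's theorem for two types, regular profiles and entropy $O(N)$, and we do not claim that case as new. They do not give full regularity or uniqueness of weak solutions issuing from merely continuous or discontinuous profiles.

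This paper treats any number of types, arbitrary initial configurations and rough profiles. All limit points turn out to be smooth for positive times, whatever the initial measure. We prove convergence for all times for a class of profiles that contains every continuous one and many with large jumps. We also show that the statement without any condition on the initial measure is false. We do not decide whether it holds for every initial density; see Remark \ref{open}.

The proof is carried out in a coordinate in which the particles are hard rods. Their centres are the martingales of \cite{G1,S2}. In this coordinate a Tanaka formula yields a linear system for the collision local times, which replaces the super-exponential estimate of \cite{S2}. The limit equation then contains a one-parameter family of scalar linear equations, and we follow the signs of their solutions. The associated spectral variables and invariant boxes appear in \cite{B1,B2}, and the structure is that of Temple's hyperbolic systems \cite{T}. We control the signs by duality, in the spirit of \cite{PS,Es}, so that no gradient bound is needed. The uniqueness proof localizes the constant symmetrizers of Jourdain and Zhou \cite{JZ}.

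\subsection{Outline}
Section \ref{s2} defines the model and states the result. Section \ref{s3} shows that limit points solve the equation in the rod coordinate. Section \ref{s4} proves regularity and uniqueness for that equation and completes the proof.

\section{Model and Main Result}\label{s2}

\subsection{The particle system}
Fix $m\ge2$, $\lambda>0$ and diffusivities $a_c=\sigma_c^2$ with $0<a_1<\dots<a_m$. Partition $\{1,\dots,N\}$ into deterministic sets $\mathcal T_1,\dots,\mathcal T_m$, and put $\kappa_i=a_c$ for $i\in\mathcal T_c$. Let $\T=\R/\mathbb Z$, and let $G_N\subset\T^N$ be the set of points with distinct coordinates. Each diagonal $\{x_i=x_j\}$ gives two faces of $G_N$. We call $F_{ij}$ the one on which $x_i=x_j+0$, and write $f_{ij}$ for the trace of $f$ on it.

The LIBM is the Markov process $\mathbf x(t)$ of \cite[Section 2]{S2}, with $m$ types. For $f$ smooth up to the faces,
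\begin{equation}\label{ito}
\begin{split}
df(\mathbf x)={}&\sum_i\Big(\sqrt{\kappa_i}\,\partial_if\,d\beta_i+\frac{\kappa_i}2\partial_i^2f\,dt\Big)\\
&+\sum_{i\ne j}\Big((\kappa_i\partial_if-\kappa_j\partial_jf)_{ij}\,dA_{ij}+(f_{ji}-f_{ij})\,dJ_{ij}\Big).
\end{split}
\end{equation}
Here the $\beta_i$ are independent Brownian motions and $A_{ij}$ is the local time on $F_{ij}$. The process $J_{ij}$ counts the jumps from $F_{ij}$ to $F_{ji}$ and has compensator $\lambda N\kappa_i\kappa_jA_{ij}$. Lebesgue measure is reversible, and the Dirichlet form is $\frac12\sum_i\kappa_i\int_{G_N}(\partial_if)^2$ plus a nonnegative boundary term. Exchanges within a type do not affect empirical measures, so for $m=2$ this covers every positive symmetric interaction between the two types.

\subsection{Main result}
Let $\mu_c^N(t)=N^{-1}\sum_{i\in\mathcal T_c}\delta_{x_i(t)}$, and let $\Q_N$ be the law of $\tm^N=(\mu_c^N)_{c=1}^m$ on $C([0,T],\mathcal M(\T)^m)$. The initial law is any probability measure on $G_N$. Our only assumption is that
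\begin{equation}\label{lln}
\tm^N(0)\to\tm^0\quad\text{weakly, in probability},
\end{equation}
for some deterministic $\tm^0=(\mu^0_c)_c$ with nonzero components.

For $\tr=(\rho_1,\dots,\rho_m)^\dagger\in[0,\infty)^m$, set $\rho=\sum_c\rho_c$ and
\[
R=1+\sum_c\frac{\rho_c}{\lambda a_c},\qquad M(\tr)=\operatorname{diag}(a_1,\dots,a_m)+\lambda^{-1}\tr\,(1,\dots,1).
\]
The limit equation, which for $m=2$ is that of \cite{S2}, is
\begin{equation}\label{pde}
\partial_t\tr=\tfrac12\,\partial_x\big(R^{-1}M(\tr)\,\partial_x\tr\,\big).
\end{equation}
A \emph{classical solution with datum $\tm^0$} is a solution in $C^\infty((0,T]\times\T;(0,\infty)^m)$ such that $\tr(t,x)dx\to\tm^0$ weakly as $t\to0$.

The eigenvalues $\xi_k=\xi_k(\tr)$ of $M$ are real and satisfy $a_1\le\xi_1\le a_2\le\dots\le a_m\le\xi_m$; see Section \ref{s41}. A \emph{box} is a nonempty set $\{\tr:\alpha_k\le\xi_k(\tr)\le\beta_k\text{ for all }k\}$ with finite $\alpha_k,\beta_k$.

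\begin{defn}
A box is \emph{good} if there is a symmetric positive definite matrix $S$ such that $SM+M^\dagger S$ is positive definite throughout the box. A profile $\tr^{\,0}\in L^\infty(\T;[0,\infty)^m)$ is \emph{admissible} if every point of $\T$ has a neighbourhood on which $\tr^{\,0}$ lies a.e.\ in one good box.
\end{defn}

\begin{prop}\label{adm}
A bounded profile $\tr^{\,0}$ is admissible in each of the following cases.
\begin{enumerate}
\item[(a)] It is continuous.
\item[(b)] At each point, all but at most one of the functions $\xi_k(\tr^{\,0})$ are continuous.
\item[(c)] $m=2$, and $\theta_1=\sigma_2/\sigma_1$ and $\theta_2=(1+\|\rho_1^0+\rho_2^0\|_\infty/(\lambda\sigma_2^2))^{1/2}$ satisfy
\begin{equation}\label{jz}
(\theta_1-1)(\theta_2-1)\Big(1+\frac1{\theta_1\theta_2}\Big)<4 .
\end{equation}
\end{enumerate}
\end{prop}

For example, (c) covers every measurable profile with $\rho_1^0+\rho_2^0\le7\lambda\sigma_2^2$ when $\sigma_2^2\le8\sigma_1^2$, including those in which the two types are segregated.

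\begin{thm}\label{main}
Assume \eqref{lln}, and let $T>0$ be arbitrary.
\begin{enumerate}
\item (Regularity) The family $\{\Q_N\}$ is tight. Each limit point is concentrated on classical solutions of \eqref{pde} with datum $\tm^0$.
\item (Global result) If $\tm^0$ has an admissible density, there is exactly one such solution, and $\Q_N$ converges to the Dirac mass at it.
\item (Generic profiles) Among all integrable densities, with the $L^1$ topology, there is a dense $G_\delta$ set on which $\Q_N$ converges to a Dirac mass that depends only on $\tm^0$.
\item (Atoms) Suppose that two components of $\tm^0$ have a common atom. Then there are two sequences of initial configurations satisfying \eqref{lln} such that every limit point for the first is singular with respect to every limit point for the second.
\end{enumerate}
\end{thm}

\begin{rem}\label{open}
Part (4) shows that \eqref{lln} alone does not determine the limit, and that classical solutions with measure data need not be unique. We have not proved convergence for every integrable profile, or even for every bounded one. For a density outside the classes in (2) and (3), what remains open is the uniqueness of the classical solutions given by (1).
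\end{rem}

\section{Hydrodynamic Limit}\label{s3}

\subsection{Auxiliary martingales}
Let $r_i=(\lambda N\kappa_i)^{-1}$ and $\ell_N=1+\sum_ir_i$. Then $\ell_N\to\ell=1+\sum_c\mu_c^0(\T)/(\lambda a_c)$. Put $\Sc=\R/\ell\mathbb Z$. We write $\ell$ for $\ell_N$. Strictly speaking one dilates by the deterministic factor $\ell/\ell_N\to1$, which changes none of the limits below.

Let $\mathsf s$ be $1$-periodic, with $\mathsf s(y)=\frac12-y$ on $(0,1)$ and $\mathsf s(0)=0$. Define
\[
F^N(x)=\ell x+\sum_ir_i\,\mathsf s(x-x_i),\qquad z_k=F^N(x_k)\in\Sc .
\]
The map $F^N$ has slope one between particles and jumps by $r_k$ at $x_k$. Hence the \emph{rods} $[z_k-r_k/2,z_k+r_k/2]$ have disjoint interiors, and the gaps between them are the gaps between the particles.

We have $\partial_iz_k=r_i+\delta_{ik}$, and $\kappa_ir_i$ does not depend on $i$. On $F_{kj}$ the reflection in \eqref{ito} therefore gives $z_k$ the drift $\kappa_k\,dA_{kj}$. An exchange there moves $z_k$ by $-r_j$, and its compensator cancels this drift. The same holds on $F_{jk}$ with opposite signs. So $z_k$, lifted to $\R$, is a martingale. With $L_{jk}=A_{jk}+A_{kj}$ and $j\neq k$,
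\begin{equation}\label{br}
\begin{split}
d\langle z_k\rangle&=\kappa_k\Big(dt+\sum_{i\ne k}r_i\,dL_{ik}\Big)+O(N^{-1})\,dt,\\
d\langle z_j,z_k\rangle&=-(\lambda N)^{-1}dL_{jk}+O(N^{-1})\,dt .
\end{split}
\end{equation}

Let $\mathcal V$ be the set of measurable $v:\Sc\to[0,1]^m$ for which $v_0:=1-\sum_{c=1}^m v_c$ is nonnegative and has integral one. It is compact and metrizable in the weak topology. For $v\in\mathcal V$, let $X$ be the primitive of $v_0$ such that $X(z)-z/\ell$ has mean zero, and put
\[
\Pi(v)=\big(\lambda a_c\,X_\#(v_c\,dz)\big)_{c=1}^m\in\mathcal M(\T)^m .
\]
The map $\Pi$ is continuous, since $X$ depends continuously on $v$ in the uniform norm.

Let $v_c^N(t)$ be the indicator of the union of the rods of type $c$. Since $F^N(x)-\ell x$ has mean zero, the corresponding $X$ is the generalized inverse of $F^N$. Thus $\tm^N=\Pi(v^N)$.

Suppose that $\Pi(v)$ has a density $\tr$. As $X_\#(v_0dz)=dx$, we get $X_\#(dz)=R\,dx$. So $X$ has an inverse $F$, determined by $F'=R$ and by the condition that $F(x)-\ell x$ has mean zero. Moreover,
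\begin{equation}\label{dict}
v_c\circ F=\frac{\rho_c}{\lambda a_cR},\qquad v_0\circ F=\frac1R .
\end{equation}
In this case $\Pi(v)$ determines $v$. We use \eqref{dict} to regard $R$, $M$ and $\xi_k$ also as functions of $v$.

\begin{defn}
A \emph{rod solution} is a path $v\in C([0,T],\mathcal V)$, with $\int v_c(0)>0$ for all $c$, such that $R=1/v_0\in L^2(s,T;L^\infty(\Sc))$ for every $s>0$ and
\begin{equation}\label{rod}
\partial_tv=\partial_z^2\Phi(v),\qquad \Phi_c(v)=\tfrac12a_cRv_c,
\end{equation}
in the sense of distributions on $(0,T)\times\Sc$.
\end{defn}

\begin{prop}\label{limit}
The processes $v^N$ are tight, with continuous limits. Every limit is almost surely a rod solution.
\end{prop}

The next three subsections prove this proposition.

\subsection{Tightness}
Let $w^N=\sum_kr_k\delta_{x_k}$ and $\mu^N=\sum_c\mu_c^N$. For smooth $g$, all boundary terms in \eqref{ito} vanish for $f=\langle w^N,g\rangle$. Hence
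\begin{equation}\label{w}
\langle w^N(t),g\rangle-\langle w^N(0),g\rangle-\frac1{2\lambda}\int_0^t\langle\mu^N,g''\rangle\,ds
\end{equation}
is a martingale with bracket $O(N^{-1})$, and $w^N$ is tight in $C([0,T],\mathcal M(\T))$.

Let $K$ be a periodic primitive of $\mathsf s$, so that $K''=\delta_0-1$. The functional $\Psi(w)=\iint K(x-y)\,w(dx)w(dy)$ is weakly continuous. The function $f=\Psi(w^N)$ has no jumps across the faces, and $\kappa_i\partial_if-\kappa_j\partial_jf=r_ir_j(\kappa_i+\kappa_j)$ on $F_{ij}$. Therefore
\begin{equation}\label{tan}
\sum_{i\ne j}r_ir_j(\kappa_i+\kappa_j)A_{ij}(t)=\Psi(w^N(t))-\Psi(w^N(0))+C_Nt+Z^N(t),
\end{equation}
where the constants $C_N$ converge and $Z^N$ is a martingale with bracket $O(N^{-1})$. The increments of the left side are comparable with those of $L^N=\sum_{j\ne k}r_jr_kL_{jk}$. It follows that $\E L^N(T)\le C$ and that $L^N$ is tight in $C[0,T]$.

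Define random measures on $[0,T]\times\Sc$ by
\[
q^N_{cb}=\sum_{\substack{k\in\mathcal T_c,\ j\in\mathcal T_b\\ j\ne k}}r_kr_j\,\delta_{z_k(t)}(dz)\,dL_{jk}(t),\qquad
n_c^N=\sum_{k\in\mathcal T_c}r_k\,\delta_{z_k(t)}(dz)\,dt+\sum_bq_{cb}^N .
\]
For smooth $g$ we have $\langle v_c^N,g\rangle=\sum_{k\in\mathcal T_c}r_kg(z_k)+O(N^{-1})$. It\^o's formula and \eqref{br} give
\begin{equation}\label{pre}
\langle v_c^N(t),g\rangle-\langle v_c^N(0),g\rangle=\frac{a_c}2\int_{[0,t]\times\Sc}g''\,dn_c^N+o(1),
\end{equation}
uniformly in $t$, in probability. Indeed, the bracket of the martingale part and the compensated Taylor remainders are both $O(N^{-1})(1+L^N(T))$. So $v^N$ is tight with continuous limits, and $\tm^N=\Pi(v^N)$ is tight.

We fix a subsequence along which $(v^N,w^N,L^N,q^N,n^N)$ converges in law, and denote the limit by $(v,w,L,q,n)$. Then
\begin{equation}\label{lim1}
\partial_tv_c=\tfrac12a_c\,\partial_z^2n_c,\qquad n_c=v_c\,dt\,dz+\sum_bq_{cb}.
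\end{equation}

\subsection{Entropy production and energy estimate}
For a probability density $f$ on $G_N$, put $H(f)=\int f\log f$ and $I(f)=\sum_i\int_{G_N}(\partial_if)^2/f$. Randomly permuting labels within each type changes none of the processes above. We therefore assume that the initial law is invariant under these permutations.

\begin{lem}\label{ent}
For $t>0$, $\mathbf x(t)$ has a density $f_t$. For $s>0$ we have $\int_s^TI(f_t)\,dt\le C_sN$, where $C_s$ depends neither on $N$ nor on the initial law.
\end{lem}

\begin{proof}
The particles move freely until the first collision time $\tau>0$. On $\{\tau>\epsilon\}$ the law of $\mathbf x(\epsilon)$ is absolutely continuous. By invariance of Lebesgue measure, so is the law of $\mathbf x(t)$ on that event for $t>\epsilon$. Letting $\epsilon\to0$ proves the first claim.

Let $\bar f$ be the symmetrization of $f=f_t$ over all permutations. There are at most $m^N$ assignments of types, so $f\le m^N\bar f$ and $H(f)\le H(\bar f)+N\log m$. By convexity, $I(\bar f)\le I(f)$. The traces of $\bar f$ on opposite faces agree, so $\bar f^{1/2}\in H^1(\T^N)$ whenever $I(f)<\infty$.

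A probability density $g$ on $\T$ satisfies
\begin{equation}\label{sup}
\sup g\le1+\textstyle\int|g'|\le1+I(g)^{1/2},
\end{equation}
and hence $H(g)\le\log(1+I(g)^{1/2})$. Apply this to the conditional density of each coordinate given the others. Tensorization of entropy and Jensen's inequality give
\[
H(f)\le N\log m+N\log\big(1+(I(f)/N)^{1/2}\big).
\]

Suppose first that the initial density is bounded. The usual entropy production inequality (cf.\ \cite{GPV,S2}) gives $\frac d{dt}H(f_t)\le-\frac{a_1}2I(f_t)$. So $h=H(f_t)/N$ satisfies
\[
h'\le-\tfrac{a_1}2\,(e^h/m-1)_+^2 .
\]
The reciprocal of the right side is integrable at $h=\infty$. Hence $h(s)$ is bounded by a constant depending only on $s$, $a_1$ and $m$. Since $H\ge0$, the estimate on $I$ follows. In general, approximate $f_{s/2}$ in $L^1$ by bounded densities and use lower semicontinuity of $I$.
\end{proof}

\begin{lem}\label{en}
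Almost surely, $\Pi(v(t))$ has a density for a.e.\ $t$, and $\int_s^T\|R(t)\|_\infty^2\,dt<\infty$ for all $s>0$. Moreover, $L$ is absolutely continuous.
\end{lem}

\begin{proof}
Take smooth functions $\phi_1,\dots,\phi_p$ on $\T$ and $\gamma>0$. Set $y_j=\langle\mu^N,2\phi_j'-\phi_j^2\rangle$ and $\chi_j=e^{\gamma y_j}/\sum_le^{\gamma y_l}$. These are symmetric functions of $\mathbf x$, and $\partial_i\chi_j=O(N^{-1})$. Integration by parts on $\T^N$ gives
\[
\int\sum_j\chi_jy_j\,\bar f_t=-\frac1N\sum_{i,j}\int\chi_j\big(2\phi_j(x_i)\partial_i\bar f_t+\phi_j(x_i)^2\bar f_t\big)+O(N^{-1})\le\frac{I(f_t)}N+O(N^{-1}).
\]
Integrate over $[s,T]$. Let $N\to\infty$, then $\gamma\to\infty$, and then let the $\phi_j$ exhaust a dense subset of $C^1(\T)$. With $\mu=\sum_c\Pi(v)_c$, we obtain
\[
\E\int_s^T\sup_\phi\langle\mu(t),2\phi'-\phi^2\rangle\,dt\le C_s .
\]
The supremum is finite only if $\mu(t)$ has a density $\rho(t)$, and it then equals $I(\rho(t))$. The first assertion follows from \eqref{sup}.

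By \eqref{w}, $\partial_tw=(2\lambda)^{-1}\partial_x^2\rho$. Both $w$ and $\rho$ are in $L^2((s,T)\times\T)$. Mollifying in $x$ shows that $\Psi(w(t))$ is absolutely continuous on $[s,T]$, with derivative $\lambda^{-1}\int(w-\int w)\rho$. By \eqref{tan}, $L$ is absolutely continuous on $[s,T]$. It is also monotone and continuous at $0$.
\end{proof}

\subsection{Identification of the local times}
In view of \eqref{lim1} and Lemma \ref{en}, the following lemma completes the proof of Proposition \ref{limit}.

\begin{lem}
Almost surely, $n_c=Rv_c\,dt\,dz$ for all $c$.
\end{lem}

\begin{proof}
Let $\iota_\epsilon$ be a smooth even probability density supported in $[-\epsilon,\epsilon]$. Let $K_\epsilon$ be the even function supported in $[-\epsilon,\epsilon]$ with $K_\epsilon''=\delta_0-\iota_\epsilon$. Then $|K_\epsilon|\le\epsilon$, $|K'_\epsilon|\le\frac12$ and $K_\epsilon'(0+)=\frac12$. For a smooth function $h$, put $G(t,z,z')=h(t,z)K_\epsilon(z-z')$. We apply It\^o's formula to
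\[
\sum_{k\in\mathcal T_c,\ j\in\mathcal T_b,\ j\ne k}r_kr_j\,G(t,z_k,z_j).
\]
This sum and its explicit time derivative are $O(\epsilon)$. Its derivatives in the $x_i$ are $O(N^{-1})$ and its jumps are $O(N^{-2})$. So its martingale part has bracket $O(N^{-1})(1+L^N(T))$.

Fix $(k,j)$. The difference $z_k-z_j$ crosses zero only when these two particles are exchanged. All other motions contribute
\[
\tfrac12G_{zz}\,d\langle z_k\rangle+\tfrac12G_{z'z'}\,d\langle z_j\rangle,
\]
up to errors whose weighted sum is $O_\epsilon(N^{-1})(1+L^N(T))$. Off the diagonal, $G_{z'z'}=-h\iota_\epsilon$ and $G_{zz}=-h\iota_\epsilon+O(\mathbf 1_{|z-z'|\le\epsilon})$. Since rods do not overlap, $\sum_jr_j\mathbf 1_{|z_k-z_j|\le\epsilon}\le2\epsilon+O(N^{-1})$.

An exchange of $j$ and $k$ changes the sign of $z_k-z_j=\pm(r_j+r_k)/2$. The jump of $G$ minus its linear part is then $\frac12h(t,z_k)(r_j+r_k)+O_\epsilon(N^{-2})$. Multiplying by the rate $\lambda N\kappa_j\kappa_k\,dL_{jk}$ gives the leading term $\frac12(a_c+a_b)\,h\,dL_{jk}$.

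Sum over $(k,j)$ and let $N\to\infty$. Almost surely, for countably many chosen $h$ and $\epsilon$,
\begin{equation}\label{loc}
\Big|(a_c+a_b)\!\int\! h\,dq_{cb}-a_c\!\int\! h\,(\iota_\epsilon*v_b)\,dn_c-a_b\!\int\! h\,(\iota_\epsilon*v_c)\,dn_b\Big|\le C_h\,\epsilon\,(1+L(T)).
\end{equation}

We now argue pathwise. Let $\nu=dt\,dz+\sum_cn_c$. Along a sequence $\epsilon\to0$, the functions $\iota_\epsilon*v_c$, $0\le c\le m$, converge weakly-$*$ in $L^\infty(\nu)$ to nonnegative functions $\hat v_c$ with sum one. We have $\hat v_c=v_c$ Lebesgue-a.e. By Lemma \ref{en}, the time marginal of $\nu$ is absolutely continuous. Hence $\hat v_0\ge1/\|R(t)\|_\infty>0$ holds $\nu$-a.e.

From \eqref{lim1} and \eqref{loc},
\[
n_c=v_c\,dt\,dz+\sum_{b=1}^m\frac{a_c\hat v_b\,n_c+a_b\hat v_c\,n_b}{a_c+a_b}.
\]
The measures $Rv_c\,dt\,dz$ solve the same system, because $1+R(1-v_0)=R$. On each $[s,T]\times\Sc$, the differences $e_c=n_c-Rv_c\,dt\,dz$ are thus finite signed measures solving the homogeneous system. Take variation measures, multiply by $a_c$ and sum:
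\[
\sum_ca_c|e_c|\le\sum_{b,c}\frac{(a_c^2+a_ca_b)\,\hat v_b\,|e_c|}{a_c+a_b}=(1-\hat v_0)\sum_ca_c|e_c| .
\]
Since $\hat v_0>0$, all $e_c$ vanish.
\end{proof}

\subsection{Return to the original coordinate}

\begin{lem}\label{equiv}
For smooth positive functions, \eqref{dict} transforms \eqref{rod} into \eqref{pde} and conversely.
\end{lem}

\begin{proof}
Summing \eqref{rod} gives $\partial_tv_0=-(2\lambda)^{-1}\partial_z^2\rho$. By the normalization of $X$, this means $X_t=-\rho_x/(2\lambda R)$. For a test function $g$,
\begin{align*}
\frac d{dt}\int g\rho_c\,dx&=\lambda a_c\int g'(X)\big(X_tv_c-X_z\partial_z\Phi_c\big)\,dz\\
&=-\frac12\int g'\,\frac{\lambda^{-1}\rho_c\rho_x+a_c\partial_x\rho_c}R\,dx ,
\end{align*}
which is \eqref{pde}. Conversely, \eqref{pde} implies $\partial_tR=(2\lambda)^{-1}\rho_{xx}$, and so $F_t=(2\lambda)^{-1}\rho_x$. This is the same formula for $X_t$, and the computation can be reversed.
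\end{proof}

\section{Regularity and Uniqueness}\label{s4}

\subsection{A family of scalar equations}\label{s41}
We have
\[
\det(\xi-M)=\prod_c(\xi-a_c)\cdot\Big(1-\sum_c\frac{\rho_c}{\lambda(\xi-a_c)}\Big).
\]
Put $a_{m+1}=\infty$. If all $\rho_c>0$, the last factor has exactly one zero in each interval $(a_k,a_{k+1})$. By continuity, $\xi_k\in[a_k,a_{k+1}]$ in general. Also $\xi_m\le a_m+\rho/\lambda$. Evaluation at $\xi=a_c$ gives
\begin{equation}\label{inv}
\rho_c=-\lambda\prod_k(a_c-\xi_k)\Big/\prod_{b\ne c}(a_c-a_b).
\end{equation}
So $\tr\mapsto(\xi_k)$ is a homeomorphism onto its image, and boxes are compact.

Define the polynomial
\[
p(\xi)=v_0\det(\xi-M)=\prod_c(\xi-a_c)\cdot\Big(v_0-\sum_c\frac{a_cv_c}{\xi-a_c}\Big),
\]
which is affine in $v$. The last factor equals $1-\xi\sum_cv_c/(\xi-a_c)$, and $Rv_0=1$. Hence every rod solution satisfies, for each fixed $\xi$,
\begin{equation}\label{scal}
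\partial_tp(\xi)=\tfrac12\xi\,\partial_z^2\big(R\,p(\xi)\big).
\end{equation}
For $a_k<\xi<a_{k+1}$ and $v_0>0$,
\begin{equation}\label{sign}
(-1)^{m-k}p(\xi)=(\xi-\xi_k)\,v_0\prod_{j\ne k}|\xi-\xi_j| .
\end{equation}
Thus $\xi_k\ge\xi$ and $\xi_k\le\xi$ are affine conditions on $v$, and boxes are convex in the variable $v$. Finally, differentiation gives
\begin{equation}\label{jac}
\Phi'(v)=\tfrac12RM .
\end{equation}

The next lemma controls the sign of solutions of \eqref{scal}. Functions on $\Sc$ are regarded as periodic functions on $\R$.

\begin{lem}\label{lin}
Let $\psi$ be bounded and weakly continuous on $[s,t]$. Suppose that $\partial_t\psi=\partial_z^2(\mathsf a\psi)$, where $\mathsf a$ is bounded below by a positive constant and $\mathsf a\in L^2((s',t)\times\Sc)$ for all $s'>s$.
\begin{enumerate}
\item[(a)] If $\psi(s)\ge0$, then $\psi(t)\ge0$.
\item[(b)] For each $\Lambda\ge1$ there is $\gamma=\gamma(\Lambda)>0$ with the following property. If $\Lambda^{-1}\le(t-s)r^{-2}\mathsf a\le\Lambda$ and
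\[
\int_\R\psi^-(s,y)\,e^{-|y-z|/r}\,dy\le\gamma\int_{z-r}^{z+r}\psi^+(s,y)\,dy,
\]
then $\psi(t)\ge0$ a.e.\ on $(z-r,z+r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $s'>s$; in case (b), take $s'=s$. Choose smooth $\mathsf a_n\to\mathsf a$ in $L^2((s',t)\times\Sc)$ that obey the same pointwise bounds. For smooth $\varphi\ge0$, let $f_n\ge0$ solve
\[
\partial_\tau f_n+\mathsf a_n\partial_z^2f_n=0,\qquad f_n(t)=\varphi .
\]
Multiplication by $\partial_z^2f_n$ gives $\|\partial_zf_n(s')\|_2^2+2\iint\mathsf a_n(\partial_z^2f_n)^2=\|\varphi'\|_2^2$. Consequently
\begin{equation}\label{dual}
\langle\psi(t),\varphi\rangle-\langle\psi(s'),f_n(s')\rangle=\iint\psi\,(\mathsf a-\mathsf a_n)\,\partial_z^2f_n\longrightarrow0 .
\end{equation}
In case (a), this yields $\langle\psi(t),\varphi\rangle\ge-C_\varphi\|\psi(s')-\psi(s)\|_{H^{-1}}$. The right side tends to zero as $s'\downarrow s$.

For (b), rescale so that $s=z=0$ and $t=r=1$. Take $0\le\varphi\in C_c^\infty(-1,1)$, and let $f$ be the bounded solution of the backward equation on $\R$ with coefficient $\mathsf a_n$. Its periodization can be used in \eqref{dual}. Let $\mathcal N$ be the maximum of $f$ on
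\[
\big(\{\tfrac12\}\times[-2,2]\big)\cup\big([\tfrac12,1]\times\{\pm2\}\big).
\]
Compare $f$ with the supersolutions $\mathcal Ne^{\Lambda(1-\tau)+2\pm y}$ on the region $\{\tau<\frac12\}\cup\{|y|>2\}$. This gives $f(0,y)\le\mathcal Ne^{\Lambda+2-|y|}$.

For a lower bound, extend $f$ by zero to $\{\tau>1,\ |y|>1\}$, where it remains a solution. We use the Krylov--Safonov Harnack inequality \cite{KS}. For a nonnegative solution of the backward equation in a cylinder, it bounds the supremum over an interior subcylinder by a constant times the infimum over a strictly earlier one. The constant depends only on $\Lambda$ and the geometry. A chain of boundedly many cylinders gives $f(0,\cdot)\ge c(\Lambda)\mathcal N$ on $[-1,1]$.

With $\gamma=c(\Lambda)e^{-\Lambda-2}$, we get $\int_\R\psi(0)f(0)\ge0$ for every $n$. Now apply \eqref{dual}.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{reg}
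Every rod solution is smooth on $(0,T]\times\Sc$, and $v_0,\dots,v_m$ are positive there. If $R(0)$ is bounded, then $R$ is bounded on $[0,T]\times\Sc$.
\end{prop}

\begin{proof}
\emph{Step 1: upper bound.} Let $s$ be a time at which $R(s)$ is bounded; almost every $s$ qualifies. For a large $\xi>a_m$ we have $p(\xi)\ge0$ at time $s$. By Lemma \ref{lin}(a), this persists at all later times. It implies $v_0\ge a_1(1-v_0)/\xi$, so $R$ is bounded on $[s,T]\times\Sc$.

\emph{Step 2: separation of the eigenvalues.} Fix $c$ and $0<s<t$. The function $\psi=(-1)^{m-c+1}p(\xi)$ is a positive multiple of $v_c$ when $\xi=a_c$. So $\psi\ge C^{-1}v_c-C|\xi-a_c|$ for $\xi$ near $a_c$. Since $\int v_c>0$, Lemma \ref{lin}(b) with $r=\ell$ gives $\psi(t)\ge0$ for $\xi=a_c\pm\delta$, if $\delta$ is small. By part (a), this persists. By \eqref{sign}, $\xi_c\ge a_c+\delta$ and, if $c>1$, $\xi_{c-1}\le a_c-\delta$.

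Therefore, for each $t_0>0$ there are compact intervals $I_k\subset(a_k,a_{k+1})$ containing the values of $\xi_k$ on $[t_0,T]\times\Sc$. In particular all $v_c$ are positive, by \eqref{inv}. For $\xi\in I_k$, \eqref{sign} becomes
\begin{equation}\label{comp}
(-1)^{m-k}p(\xi)=\vartheta\cdot(\xi-\xi_k),\qquad C^{-1}\le\vartheta\le C .
\end{equation}

\emph{Step 3: H\"older continuity.} Fix $k$. Let $\omega(t,r)$ be the supremum of the essential oscillations of $\xi_k(t,\cdot)$ over intervals of radius $r$. We claim that there are $P>1$ and $\theta>0$ such that
\begin{equation}\label{osc}
\omega(t+r^2,r)\le(1-\theta)\,\omega(t,Pr)\qquad(t_0\le t<t+r^2\le T).
\end{equation}
Fix $z$ and a number $\omega>\omega(t,Pr)$. Let $\alpha$ and $\beta$ be the essential infimum and supremum of $\xi_k(t)$ on $(z-Pr,z+Pr)$. Let $\bar\xi$ be its mean on $(z-r,z+r)$. Chaining overlapping intervals gives $\xi_k(t,y)\ge\alpha-C\omega|y-z|/(Pr)$ for a.e.\ $y$ with $|y-z|\ge Pr$. Hence, for any level $\xi$,
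\begin{gather*}
\int_\R(\xi-\xi_k(t,y))^+e^{-|y-z|/r}dy\le Cr\big((\xi-\alpha)^++e^{-P/2}\omega\big),\\
\int_{z-r}^{z+r}(\xi_k(t,y)-\xi)^+dy\ge2r(\bar\xi-\xi).
\end{gather*}
By \eqref{comp} and Lemma \ref{lin}(b), there is $C_1$, independent of $P$, such that
\[
C_1\big((\xi-\alpha)^++e^{-P/2}\omega\big)\le\bar\xi-\xi
\quad\Longrightarrow\quad \xi_k(t+r^2)\ge\xi\ \text{ on }(z-r,z+r).
\]
Levels outside $I_k$ cause no difficulty: below $I_k$ the conclusion is trivial, and above $I_k$ the hypothesis fails. The hypothesis holds for
\[
\xi=\alpha+\frac{\bar\xi-\alpha}{C_1+1}-C_1e^{-P/2}\omega .
\]
The symmetric argument gives the upper bound $\beta-(\beta-\bar\xi)/(C_1+1)+C_1e^{-P/2}\omega$. The two bounds differ by at most
\[
\Big(1-\frac1{C_1+1}+2C_1e^{-P/2}\Big)\omega .
\]
Taking $P$ large proves \eqref{osc}.

Iteration of \eqref{osc} shows that $\xi_k$ is H\"older continuous in $z$, uniformly on $[t_1,T]$ for every $t_1>t_0$. By \eqref{inv}, so is $v$. Since $\partial_tv$ is bounded in $W^{-2,\infty}$, mollification in $z$ shows that $v$ is H\"older continuous in $t$ as well.

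\emph{Step 4: smoothness.} Let $V$ be periodic with $V_{zz}=v-\ell^{-1}\int v$. Choose its mean so that $V_t=\Phi(v)$. The difference quotients $W=h^{-1}(V(t,z+h)-V(t,z))$ are uniformly bounded and solve $W_t=\mathsf A_hW_{zz}$, where
\[
\mathsf A_h=\int_0^1\Phi'\big((1-\tau)v(t,z)+\tau v(t,z+h)\big)\,d\tau .
\]
These matrices are uniformly H\"older continuous. By \eqref{jac} and Step 3, for small $h$ the real parts of their eigenvalues are bounded below by a positive constant.

For such Petrovskii-parabolic systems, the interior Schauder estimate \cite{Ei} bounds the $C^{1+\eta/2,2+\eta}$ norm of $W$ on $[t_2,T]\times\Sc$ by its supremum on $[t_1,T]\times\Sc$, for $t_2>t_1$ and some $\eta>0$. So $V_z$ has this regularity. Differentiating the equation repeatedly and applying the same estimates gives $V\in C^\infty$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{uni}
Two rod solutions $v,v'$ with $v(0)=v'(0)$ coincide if $\Pi(v(0))$ has an admissible density.
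\end{prop}

\begin{proof}
By Proposition \ref{reg}, $1/v_0$ and $1/v_0'$ are bounded. The initial change of coordinate is bi-Lipschitz. So near each $z_*\in\Sc$, the profile $v(0)$ lies in a good box. We may take its endpoints $\alpha_k,\beta_k$ in $[a_k,a_{k+1}]$. By compactness, the box $\mathcal B$ with endpoints $\alpha_k-\delta$ and $\beta_k+\delta$ is good for small $\delta>0$.

We claim that both solutions remain in $\mathcal B$ near $(0,z_*)$. Consider the constraint $\xi_k\ge\xi:=\alpha_k-\delta$. It is vacuous unless $a_k<\xi<a_{k+1}$. In that case \eqref{sign} shows that $\psi=(-1)^{m-k+1}p(\xi)$ is bounded below by a positive constant near $z_*$ at time $0$. The hypothesis of Lemma \ref{lin}(b) therefore holds with $s=0$ and $t=r^2$, for all small $r$ and all $z$ close to $z_*$. This gives the constraint for small times. The upper constraints are treated in the same way, which proves the claim.

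Cover $\Sc$ by finitely many such neighbourhoods, with boxes $\mathcal B_i$ and matrices $S_i$. Let $\chi_i$ be a subordinate smooth partition of unity, and put $S(z)=\sum_i\chi_i(z)S_i$. Write $u=v-v'$ and
\[
\Phi(v)-\Phi(v')=\mathsf Au,\qquad \mathsf A=\int_0^1\Phi'(v'+\tau u)\,d\tau .
\]
By convexity of the boxes and \eqref{jac}, there are $t_0,c>0$ such that $u\cdot S\mathsf Au\ge c|u|^2$ on $(0,t_0]\times\Sc$.

The function $u$ has mean zero. Its mean-zero primitive $Y$ satisfies $Y_t=(\mathsf Au)_z$. Hence, on $(0,t_0]$,
\[
\frac12\frac d{dt}\int Y\cdot SY=-\int u\cdot S\mathsf Au-\int Y\cdot S_z\mathsf Au\le C\int Y\cdot SY .
\]
Weak continuity gives $\|Y(t)\|_2\to0$ as $t\to0$. By Gronwall's lemma, $v=v'$ on $[0,t_0]$.

Let $t_*$ be the largest time up to which the solutions agree. The profile $v(t_*)$ is continuous by Proposition \ref{reg}, and so it is admissible by Proposition \ref{adm}(a). If $t_*<T$, the argument can be restarted at $t_*$. Hence $t_*=T$.
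\end{proof}

\subsection{Proof of Proposition \ref{adm}}
(a) The matrix $M=M(\tr^{\,0}(x))$ has positive eigenvalues. So $S=\int_0^\infty e^{-\tau M^\dagger}e^{-\tau M}d\tau$ is positive definite, and $SM+M^\dagger S$ is the identity. By continuity and \eqref{inv}, all sufficiently small boxes around $\tr^{\,0}(x)$ are good.

(b) Goodness survives a small enlargement. It therefore suffices to treat a box on which only one eigenvalue $\xi_k$ varies. By \eqref{inv}, on such a box $\rho_c=(\xi_k-a_c)e_c$ for a fixed vector $e$. Lagrange interpolation gives $\sum_ce_c=\lambda$, and so $Me=\xi_ke$. The map induced by $M$ on $\R^m/\R e$ is constant on the box and has positive eigenvalues. Construct a form for this map as in (a), and let $S_0$ be its pullback to $\R^m$. Then $u\cdot S_0Mu$ is positive off $\R e$ and vanishes on it, while $u\cdot Mu>0$ on $\R e\setminus\{0\}$. By compactness, $S=\mathrm{Id}+CS_0$ works for large $C$.

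(c) The following computation is the three-state case of Condition (C) of \cite{JZ}. In this paragraph put $a_3=\theta_2^2a_2$. The profile lies in the box $\{\xi_2\le a_3\}$. This box is the triangle with vertices
\[
\tr^{(1)}=(\lambda(a_3-a_1),0)^\dagger,\qquad \tr^{(2)}=(0,\lambda(a_3-a_2))^\dagger,\qquad \tr^{(3)}=0 .
\]
As $M$ is affine in $\tr$, it suffices to check the vertices. For $u\in\R^2$, set $y_c=u_c/(a_3-a_c)$ for $c=1,2$, and $y_3=-y_1-y_2$. At the vertex $\tr^{(k)}$ we have $y_c(Mu)=a_cy_c(u)$ for $c\ne k$.

Let $\{i,j,k\}=\{1,2,3\}$ and $s_k=|a_i-a_j|/(2\sqrt{a_ia_j})$. Define $S$ by $u\cdot Su=\sum_cy_c^2/s_c$. At $\tr^{(k)}$,
\[
u\cdot SMu=\frac{a_iy_i^2}{s_i}+\frac{a_jy_j^2}{s_j}+\frac{(y_i+y_j)(a_iy_i+a_jy_j)}{s_k}.
\]
For each $k$, the discriminant condition for positivity reduces to $s_1+s_2+s_3>s_1s_2s_3$. Now
\[
s_1s_3=\frac{(\theta_1^2-1)(\theta_2^2-1)}{4\theta_1\theta_2},\qquad
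\frac{s_1+s_2+s_3}{s_2}=\frac{(\theta_1+1)(\theta_2+1)}{\theta_1\theta_2+1},
\]
so this condition is \eqref{jz}. \qed

\subsection{Proof of Theorem \ref{main}}
(1) Since $\tm^N=\Pi(v^N)$, this follows from Propositions \ref{limit} and \ref{reg} and Lemma \ref{equiv}. The proof applies along any sequence $N\to\infty$.

(2) Existence follows from (1). Let $\tr$ be a classical solution, and define $v(t)$ for $t>0$ by \eqref{dict}. Every limit point $v^*$ of $v(t)$ as $t\to0$ satisfies $\Pi(v^*)=\tm^0$. This determines $v^*$, because $\tm^0$ has a density. So $v$ extends to a rod solution whose initial value depends only on $\tm^0$. Proposition \ref{uni} gives uniqueness, and convergence follows from (1).

(3) The nonnegative integrable profiles with total mass one and nonzero components form a Baire space. For such a profile $\tr^{\,0}$, let $\mathcal L(\tr^{\,0})$ be the set of all limit points of $\Q_N$, over all sequences of systems satisfying \eqref{lln}. With a bounded metric $d$ on path space, put
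\[
\Delta(\tr^{\,0})=\sup_{\Q,\Q'\in\mathcal L(\tr^{\,0})}\iint d(\pi,\pi')\,\Q(d\pi)\,\Q'(d\pi').
\]
The desired convergence holds exactly when $\Delta(\tr^{\,0})=0$.

Suppose that $\tr^{\,0,n}\to\tr^{\,0}$ in $L^1$ and $\Q^{(n)}\in\mathcal L(\tr^{\,0,n})$. Choose finite systems of increasing size whose laws are within Prokhorov distance $1/n$ of $\Q^{(n)}$. They satisfy \eqref{lln} with limit $\tr^{\,0}dx$. By (1), a subsequence of $\Q^{(n)}$ converges to an element of $\mathcal L(\tr^{\,0})$. Hence $\Delta$ is upper semicontinuous, and $\{\Delta=0\}$ is a $G_\delta$ set. It is dense, since it contains all continuous profiles by (2).

(4) Let types $b\ne c$ both charge the point $x_*$. For each type $e$, put $\lfloor N\mu_e^0(\{x_*\})\rfloor$ particles in $(x_*,x_*+1/N)$, arranged in consecutive blocks by type. Put the remaining particles outside this interval, so that their empirical measures converge to the restriction of $\tm^0$ to $\T\setminus\{x_*\}$. In the first sequence, let the leftmost block have type $b$. In the second, let it have type $c$.

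With $w^0=\sum_e\mu_e^0/(\lambda a_e)$, the left end of the first rod in the interval converges in both cases to
\[
z_*=\ell x_*+\int\mathsf s(x_*-y)\,w^0(dy)-\tfrac12w^0(\{x_*\}).
\]
Thus there is an interval $(z_*,z_*+\delta)$ on which every limit has $v_b(0)=1$ in the first case, and $v_c(0)=1$ in the second. For $t>0$ the measure $\Pi(v(t))$ has a density, so it determines $v(t)$. By weak continuity, the path $\Pi(v(\cdot))$ determines $v(0)$. The two families of limit points are therefore concentrated on disjoint sets of paths. \qed

\end{document}
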